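\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand\bR{\mathbb R}
\newcommand\bC{\mathbb C}
\newcommand\bK{\mathbb K}
\newcommand\bF{\mathbb F}
\newcommand\bZ{\mathbb Z}
\newcommand\CA{\mathcal A}
\newcommand\CM{\mathcal M}
\newcommand\De{\Delta}
\newcommand\de{\delta}
\newcommand\ga{\gamma}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{problem}{Problem}
\newtheorem*{remark}{Remark}
\newtheorem*{examples}{Examples}

\begin{document}

\title[Isotropic decompositions]{Hajnal--Szemer\'edi-type theorem for\\ spaces of alternating forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

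\begin{abstract}
Consider a linear space of alternating forms on an $n$-dimensional vector space $V$, and assume that the vectors orthogonal to any given vector with respect to all these forms make up a subspace of codimension at most $\De$. Bei, Chen, Guan, Qiao and Sun split $V$ into $O(\De\log n)$ common isotropic subspaces and left the improvement of this bound as an open problem. We show that over any field $\De+1$ subspaces suffice, which is best possible, and that their dimensions can be made to differ by at most one. Over $\bR$ and $\bC$ the subspaces can in addition be chosen pairwise orthogonal with respect to a given inner product. To prove this we describe such decompositions by a degeneracy locus and calculate its Stiefel--Whitney class.
\end{abstract}

\maketitle

\section{Preliminaries and results}

\subsection{History and motivation}
Subspaces isotropic for several alternating forms at once appear wherever one looks for commuting elements. They correspond to abelian subalgebras of Lie algebras and to abelian subgroups of $p$-groups of class two. The largest dimension of one such subspace was studied by A.~Ol'shanskii \cite{Ol} and by J.~Buhler, R.~Gupta and J.~Harris \cite{BGH}. Much less is known about the number of them needed to span the whole space. For one form two subspaces suffice. The same holds for two forms, by the classification of pencils, see \cite{Sch} and \cite[\S1.5]{BCGQS}. No such classification is available for three or more forms.

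X.~Bei, S.~Chen, J.~Guan, Y.~Qiao and X.~Sun \cite{BCGQS} treat this number $\chi$ as a linear analog of the chromatic number of a graph and compare it with an analog $\De$ of the maximal degree. (Both are defined below.) A graph of maximal degree $\De$ can be coloured with $\De+1$ colours. By the theorem of A.~Hajnal and E.~Szemer\'edi \cite{HS} the sizes of the colour classes can even be made to differ by at most one. For alternating forms on an $n$-dimensional space, the best earlier bound that we know of is the following.

\begin{known}[{\cite[Proposition 13 of the arXiv version]{BCGQS}}]
One has $\chi=O(\De\log n)$.
\end{known}

The logarithm appears for a natural reason. One can always find an isotropic subspace accounting for a fraction $1/(\De+1)$ of the dimensions not yet covered. But, in contrast to the case of graphs, removing a maximal isotropic subspace need not lower the degree of the rest. In \cite[\S1.5]{BCGQS} the authors ask what happens for three forms, or for any fixed number of forms, and they leave the improvement of their bound open. This amounts to the following.

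\begin{problem}
\emph{Is $\chi$ bounded in terms of $\De$ alone, and what is the optimal bound?}
\end{problem}

Below we solve this problem over all fields.

\subsection{Standard definitions and notation}
Let $V$ be a vector space of dimension $n\ge1$ over a field $\bF$, and let $\CA$ be a linear space of alternating bilinear forms on $V$. For $v\in V$ set
$$C(v)=\{w\in V:\ A(v,w)=0\ \text{ for all } A\in\CA\}.$$
The \emph{degree} of $v$ is $\codim C(v)$, and $\De(\CA)$ is the maximal degree of a vector. Clearly $\De(\CA)\le\dim\CA$. A subspace is \emph{isotropic} if all forms of $\CA$ vanish on it. The \emph{isotropic decomposition number} $\chi(\CA)$ is the least $c$ such that $V$ is a direct sum of $c$ isotropic subspaces.

\begin{definition}
A colouring $\ga$ of the set $\{1,\dots,n\}$ is called \emph{$\De$-spaced} if any two distinct numbers of the same colour differ by at least $\De+1$.
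\end{definition}

\begin{examples}
For any $c\ge\De+1$ the colouring by residues mod $c$ is $\De$-spaced, and the sizes of its classes differ by at most one. A $\De$-spaced colouring is also $\De'$-spaced for all $\De'\le\De$.
\end{examples}

\subsection{Main results}

\begin{theorem}\label{th:1}
Let $\bF$ be any field, let $\De(\CA)\le\De$, and let $\ga$ be a $\De$-spaced colouring of $\{1,\dots,n\}$. Then $V$ has a basis $v_1,\dots,v_n$ in which the vectors of each colour span an isotropic subspace.

In particular, $V$ is a direct sum of $\De+1$ isotropic subspaces whose dimensions differ by at most one, and
$$\chi(\CA)\le\De(\CA)+1\le\dim\CA+1.$$
\end{theorem}

The bound $\De(\CA)+1$ is attained for every field, every $n$ and every possible value of $\De(\CA)$. The next result adds orthogonality. Its second part does not require the forms to be alternating.

\begin{theorem}\label{th:2}
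Let $V=\bK^n$ with the standard inner product, where $\bK=\bR$ or $\bC$, and let $\ga$ be a $\De$-spaced colouring of $\{1,\dots,n\}$.

\noindent
{\rm a)} If $\De(\CA)\le\De$, then the basis in Theorem~\ref{th:1} can be chosen orthonormal.

\noindent
{\rm b)} Let $\CM$ be a linear space of $n\times n$ matrices over $\bK$ which contains the identity and satisfies $\dim\CM v\le\De+1$ for all $v\in V$. Then there is an orthonormal basis $v_1,\dots,v_n$ such that $v_t^*Mv_s=0$ for all $M\in\CM$ and all $s<t$ with $\ga(s)=\ga(t)$.
\end{theorem}

Thus any $k$ real or complex alternating forms admit an orthogonal decomposition into $k+1$ isotropic subspaces. Here $k+1$ is optimal for every $k$.

\begin{remark}
Top characteristic classes have a long history in questions of this kind. In \cite{BGH} they produce one isotropic subspace, and in \cite{AD} they produce zero patterns under unitary similarity. In \cite{BK} they produce orthonormal frames on which given odd functions of two vectors vanish; the use of the Vandermonde product to express orthogonality can be found there. Our way of isolating a single term in \S4 is close to the counting of orientations in \cite{AT} and to the dominance property of powers of the Vandermonde determinant, see \cite{DGIL}.
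\end{remark}

The paper is arranged as follows. In \S2 we prove Theorem~\ref{th:1} by building all the isotropic subspaces at the same time. In \S3 we reduce Theorem~\ref{th:2} to the non-emptiness of a degeneracy locus, and in \S4 we calculate the class of this locus. In \S5 we show that the bounds are sharp. Consequences for $p$-groups, Lie algebras and operator systems are collected in \S6, and \S7 lists questions which we do not settle.

\section{Decompositions over an arbitrary field}

\subsection{Avoiding subspaces}
Over a small field a few proper subspaces can cover $V$. This does not happen if their codimensions are distinct.

\begin{lemma}\label{lm:1}
If subspaces $U_1,\dots,U_r$ of $V$ have pairwise distinct positive codimensions, then some vector of $V$ lies in none of them.
\end{lemma}

\begin{proof}
Order the subspaces so that $\codim U_j\ge j$. We construct nonempty affine subspaces $V=P_0\supset P_1\supset\dots\supset P_r$ with $\codim P_j\le j$ and $P_j\cap U_j=\emptyset$. Since $\dim P_{j-1}>\dim U_j$, there is a point $x\in P_{j-1}\setminus U_j$. Take a linear function $\phi$ vanishing on $U_j$ with $\phi(x)=1$, and set $P_j=P_{j-1}\cap\{\phi=1\}$. Any point of $P_r$ has the required property.
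\end{proof}

\subsection{Choosing the basis}
Fix a $\De$-spaced colouring $\ga$ and consider the following procedure. To each colour $i$ we attach a subspace $C_i$, initially equal to $V$. At step $t=1,\dots,n$ we choose a vector $v_t\in C_{\ga(t)}$. After that $C_{\ga(t)}$ is replaced by some subspace of codimension at most $\De$ in it, over which we have no control. The other $C_i$ do not change.

\begin{proposition}\label{pr:1}
Whatever the replacements are, one can choose $v_1,\dots,v_n$ to be a basis of $V$.
\end{proposition}

\begin{proof}
Let $W_t$ be the span of $v_1,\dots,v_t$. For a colour $i$ which has been used during the first $t$ steps, let $\tau_i\le t$ be the last step at which it was used. We show by induction on $t$ that one can achieve $\dim W_t=t$ and, for all such colours,
\begin{equation}\label{eq:1}
\codim(C_i+W_t)\le\max\{0,\ \De-(t-\tau_i)\}.
\end{equation}
For $t=0$ there is nothing to prove. Assume that this holds for some $t<n$, and let $i=\ga(t+1)$. Either the colour $i$ has not been used and $C_i=V$, or $t-\tau_i\ge\De$ because $\ga$ is $\De$-spaced. In both cases
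\begin{equation}\label{eq:2}
C_i+W_t=V.
\end{equation}

Call a used colour $j$ \emph{critical} if
$$\codim(C_j+W_t)=\De-(t-\tau_j)>0.$$
Different colours have different values of $\tau_j$, so the subspaces $C_j+W_t$ of the critical colours have pairwise distinct positive codimensions. By Lemma~\ref{lm:1} there is a vector $x$ outside all of them. If there are no critical colours, take any $x\notin W_t$. In either case $x\notin W_t$. By \eqref{eq:2} we can choose $v_{t+1}\in C_i$ congruent to $x$ modulo $W_t$. Then $\dim W_{t+1}=t+1$.

It remains to check \eqref{eq:1} after step $t+1$. For a critical colour $j$ the vector $v_{t+1}$ does not lie in $C_j+W_t$, so the codimension drops by one, as required. For a used colour $j\ne i$ which is not critical, the codimension was already at most $\max\{0,\De-(t+1-\tau_j)\}$. Finally, $C_i$ is replaced by a subspace $C_i'$ of codimension at most $\De$ in it. By \eqref{eq:2} we get $\codim(C_i'+W_{t+1})\le\De$, which is \eqref{eq:1} with $\tau_i=t+1$.
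\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Apply Proposition~\ref{pr:1}, replacing $C_{\ga(t)}$ at step $t$ by $C_{\ga(t)}\cap C(v_t)$. We obtain a basis with $v_t\in C(v_s)$ whenever $s<t$ and $\ga(s)=\ga(t)$. Since the forms are alternating, the vectors of each colour span an isotropic subspace. For the last assertion use the colouring by residues mod $\De+1$.
\end{proof}

\begin{remark}
The construction is deterministic and takes a number of field operations polynomial in $n$ and $\dim\CA$. There is no need to know $\De(\CA)$. One runs it for $\De=0,1,2,\dots$ and abandons a run as soon as a vector of degree greater than $\De$ is chosen. The first completed run gives at most $\De(\CA)+1$ subspaces.
\end{remark}

\subsection{Prescribed dimensions}
M.~Birken \cite{Bi} recently extended the Hajnal--Szemer\'edi theorem to colour classes of prescribed unequal sizes. Our results have a similar extension.

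\begin{corollary}\label{co:1}
Let $\De(\CA)\le\De$, let $d_1\ge\dots\ge d_c\ge1$ be integers with sum $n$, and let $m$ of them be equal to $d_1$. If
$$(d_1-1)(\De+1)+m\le n,$$
then $V$ is a direct sum of isotropic subspaces of dimensions $d_1,\dots,d_c$. Over $\bR$ and $\bC$ this sum can be chosen orthogonal.
\end{corollary}

\begin{proof}
By Theorems~\ref{th:1} and~\ref{th:2} it suffices to find a $\De$-spaced colouring with classes of these sizes. The case $d_1=1$ is trivial, so let $d=d_1\ge2$. Take a table with $d$ rows and fill its first $m$ columns with the colours $1,\dots,m$. Write the remaining colours in order, colour $i$ being repeated $d_i$ times, into the top $d-1$ cells of the following columns, going down one column after another. Each of the first $d-1$ rows then has length at least $\lfloor(n-m)/(d-1)\rfloor\ge\De+1$.

Now read the table row by row. Two cells of one column end up at least $\De+1$ apart. The colours with $d_i=d-1$ fill exactly one column each, so a colour which occupies two columns has $d_i\le d-2$. Its cells in the right column are therefore at least two rows above its cells in the left one, and they end up at least $2(\De+1)-1\ge\De+1$ apart.
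\end{proof}

\section{Orthogonal decompositions as degeneracy loci}

In this section and the next one $V=\bK^n$ and $\de=\dim_\bR\bK$. All cohomology is taken with coefficients in $\bZ_2$.

\subsection{Associated bundles}
For a linear space $\CM$ of matrices the dimension of $\CM v$ depends on $v$, so these subspaces do not form a vector bundle over the projective space. We correct this by blowing up.

\begin{lemma}\label{lm:2}
Let $\CM$ be a linear space of $n\times n$ matrices over $\bK$, and let $r=\max_v\dim\CM v$. Then there are a closed smooth manifold $X$ of dimension $\de(n-1)$ and $\bK$-subbundles $L$ and $N$ of $X\times V$, of ranks $1$ and $r$, such that $\CM L_x\subset N_x$ for all $x\in X$ and
\begin{equation}\label{eq:3}
\langle y^{n-1},[X]\rangle=1,\qquad\text{where } y=w_\de(L).
\end{equation}
\end{lemma}

\begin{proof}
The rule $v\mapsto\CM v$ is a rational map, defined over $\bK$, from $\mathbb P^{n-1}$ to the Grassmannian of $r$-dimensional subspaces. By Hironaka's elimination of indeterminacies \cite{Hi}, there are a smooth projective variety $Y$ and a birational morphism $\pi:Y\to\mathbb P^{n-1}$, both defined over $\bK$, such that this map lifts to a morphism on $Y$. Let $X=Y(\bK)$, and let $L$ and $N$ be the pull-backs of the two tautological bundles.

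The condition $\CM L_x\subset N_x$ is Zariski closed and holds on a dense open subset of $Y$, hence everywhere. A general point of $\mathbb P^{n-1}(\bK)$ is a regular value of $\pi:X\to\mathbb P^{n-1}(\bK)$ with exactly one preimage. So $\pi$ has degree $1$ mod $2$, and \eqref{eq:3} follows from the same equality for the projective space.
\end{proof}

\subsection{The degeneracy locus}
Let $X$ and $L$ be as in Lemma~\ref{lm:2}, and let $E$ be any $\bK$-subbundle of $X\times V$ of rank $\De$. Denote by $L_t$, $E_t$ and $y_t$ the pull-backs of $L$, $E$ and $y$ from the $t$th factor of $X^n$. Let $\Pi$ be the set of pairs $(s,t)$ with $s<t$ and $\ga(s)=\ga(t)$. Orthogonal projections in $V$ define a section of the bundle
$$\Xi=\bigoplus_{s<t}\Hom_\bK(L_t,L_s)\ \oplus\bigoplus_{(s,t)\in\Pi}\Hom_\bK(L_t,E_s)$$
over $X^n$. Its zero locus $\Sigma_\ga$ consists of the points where the lines $L_1,\dots,L_n$ are pairwise orthogonal and $L_t\perp E_s$ for all $(s,t)\in\Pi$.

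\begin{proposition}\label{pr:2}
If $\ga$ is $\De$-spaced, then the top Stiefel--Whitney class of $\Xi$ is nonzero. Hence $\Sigma_\ga$ is nonempty.
\end{proposition}

We prove this in \S4. Let us first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{th:2}]
a) Identify the forms with matrices by $A(v,w)=w^TAv$. Then $\dim\CA v$ is the degree of $v$, and $C(v)$ is the orthogonal complement of the complex conjugate of $\CA v$. Apply Lemma~\ref{lm:2} to $\CA$, and let $E$ be the complex conjugate of $N$. (For $\bK=\bR$ this is $N$ itself.)

b) Apply Lemma~\ref{lm:2} to $\CM$. Since $\CM$ contains the identity, $L\subset N$. Let $E$ be the orthogonal complement of $L$ in $N$.

In both cases $E$ has rank $\De'\le\De$, and $\ga$ is $\De'$-spaced. By Proposition~\ref{pr:2} there is a point of $\Sigma_\ga$. Unit vectors $v_t\in L_t$ at this point form an orthonormal basis. Let $(s,t)\in\Pi$. In case a) the condition $v_t\perp E_s$ gives $v_t\in C(v_s)$. In case b) the vector $v_t$ is orthogonal to $E_s\oplus L_s=N_s$, which contains $\CM v_s$.
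\end{proof}

\section{The top Stiefel--Whitney class}

By the Whitney formula and the splitting principle (see \cite{MS}), the top class of $\Xi$ equals
\begin{equation}\label{eq:4}
e=\prod_{s<t}(y_s+y_t)\prod_{(s,t)\in\Pi}\ \sum_{a=0}^{\De}w_{\de a}(E_s)\,y_t^{\De-a}.
\end{equation}
For $\bK=\bC$ this is the reduction mod $2$ of the corresponding formula for the top Chern class. We know nothing about the classes $w_{\de a}(E)$, so we multiply $e$ by a monomial chosen in such a way that they drop out.

Let $j_t$ be the number of indices $s$ with $(s,t)\in\Pi$, and set
$$m_t=t-1-\De j_t.$$
Since $\ga$ is $\De$-spaced, $t-1\ge(\De+1)j_t$, and so $m_t\ge0$. If $s<t$ are consecutive indices of one colour, then $m_t-m_s=t-s-\De\ge1$. Thus
\begin{equation}\label{eq:5}
m_s<m_t\quad\text{for all }(s,t)\in\Pi.
\end{equation}
Given a collection of integers $0\le a_{st}\le\De$ indexed by $(s,t)\in\Pi$, set
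\begin{equation}\label{eq:6}
\mu_t=m_t+\sum_{s:\,(s,t)\in\Pi}(\De-a_{st})+\sum_{u:\,(t,u)\in\Pi}a_{tu}.
\end{equation}

\begin{lemma}\label{lm:3}
The sequence $\mu_1,\dots,\mu_n$ is a permutation of $0,\dots,n-1$ if and only if all $a_{st}$ vanish. In this case $\mu_t=t-1$.
\end{lemma}

\begin{proof}
If all $a_{st}$ vanish, then $\mu_t=m_t+\De j_t=t-1$. For the converse we use descending induction on $r=n,\dots,1$. Assume that $a_{st}=0$ whenever $t>r$. Then $\mu_t=t-1$ for $t>r$, and so $\mu_1,\dots,\mu_r$ is a permutation of $0,\dots,r-1$.

Take $t\le r$, and let $t'$ be the largest index not exceeding $r$ with the same colour as $t$. Exactly $j_{t'}$ indices other than $t$ have this colour and do not exceed $r$. Each of them contributes at most $\De$ to \eqref{eq:6}, and the indices greater than $r$ contribute nothing. By \eqref{eq:5},
$$\mu_t\le m_t+\De j_{t'}\le m_{t'}+\De j_{t'}=t'-1\le r-1.$$
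Equality holds throughout only if $t=t'=r$ and $a_{sr}=0$ for all $s$. Since the value $r-1$ is taken by some $\mu_t$ with $t\le r$, all $a_{sr}$ vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:2}]
We claim that
\begin{equation}\label{eq:7}
\bigl\langle e\cdot y_1^{m_1}\cdots y_n^{m_n},\,[X^n]\bigr\rangle=1.
\end{equation}
The first product in \eqref{eq:4} is the Vandermonde determinant mod $2$. It equals $\sum_\sigma\prod_t y_t^{\sigma(t)}$, where $\sigma$ runs over the bijections $\{1,\dots,n\}\to\{0,\dots,n-1\}$. Therefore the class in \eqref{eq:7} is a sum of terms indexed by $\sigma$ and by a collection $(a_{st})$. Each term is a cross product of $n$ classes on $X$, the $t$th of which has degree $\de(\sigma(t)+\mu_t)$.

Such a term vanishes on $[X^n]$ unless $\sigma(t)+\mu_t=n-1$ for all $t$. This forces $\mu$ to be a permutation of $0,\dots,n-1$. By Lemma~\ref{lm:3} all $a_{st}$ are then zero and $\sigma(t)=n-t$. The only remaining term is $\prod_t y_t^{n-1}$, and its value is $1$ by \eqref{eq:3}.

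Thus $e\ne0$. A bundle with nonzero top Stiefel--Whitney class has no nowhere vanishing section, so $\Sigma_\ga\ne\emptyset$.
\end{proof}

\section{Sharpness of the bounds}

\begin{examples}
1) Let $0\le\De<n$, and let $\CA$ be spanned by the forms $x_i\wedge x_j$ with $1\le i<j\le\De+1$ on $\bF^n$. Then $\De(\CA)=\De$. An isotropic subspace projects onto at most a line in the space of the first $\De+1$ coordinates. Hence $\chi(\CA)=\De+1$, and the bound of Theorem~\ref{th:1} is optimal over every field.

2) Let $V$ be the real algebra of quaternions or of octonions, and let $\CA$ be spanned by the components of $\operatorname{Im}(\bar xy)$. If $\bar xy$ is real, then $x$ and $y$ are proportional, so there are no isotropic planes. Hence $\chi(\CA)=\dim\CA+1$ with $\dim\CA=3$ or $7$. In particular, for three real forms the optimal bound is $4$.
\end{examples}

For orthogonal decompositions the extremal examples are generic.

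\begin{proposition}\label{pr:3}
Let $k\ge1$ and $n>k^2$. Outside a semialgebraic set of positive codimension, a $k$-tuple of alternating forms on $\bK^n$ admits no orthogonal decomposition into $k$ isotropic subspaces.
\end{proposition}

\begin{proof}
Fix $d_1,\dots,d_k\ge0$ with sum $n$, and set $q=\sum d_i^2\ge n^2/k$. The orthogonal decompositions with these dimensions form a manifold of real dimension $\de(n^2-q)/2$. Isotropy of a given decomposition imposes $\de k(q-n)/2$ independent real linear conditions on the tuple. So the tuples admitting such a decomposition form a semialgebraic set of codimension at least
$$\frac\de2\bigl((k+1)q-kn-n^2\bigr)\ge\frac\de2\Bigl(\frac{n^2}k-kn\Bigr)>0.$$
There are only finitely many choices of $d_1,\dots,d_k$.
\end{proof}

\section{Applications}

\subsection{Lie algebras and $p$-groups}
The \emph{breadth} of a Lie algebra is the maximal rank of the operators $\operatorname{ad}x$. A finite $p$-group has \emph{breadth} $b$ if its largest conjugacy class has $p^b$ elements.

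\begin{corollary}
{\rm a)} A finite-dimensional Lie algebra of breadth $b$ over any field is, as a vector space, a direct sum of $b+1$ abelian subalgebras whose dimensions differ by at most one. Over $\bR$ and $\bC$ they can be chosen pairwise orthogonal with respect to any given inner product.

\noindent
{\rm b)} A finite $p$-group of breadth $b$ has a minimal generating set which splits into $b+1$ subsets of pairwise commuting elements, with sizes differing by at most one. In particular, the group is generated by $b+1$ abelian subgroups.
\end{corollary}

\begin{proof}
a) Apply Theorems~\ref{th:1} and~\ref{th:2} to the forms $\lambda([x,y])$, where $\lambda$ runs over all linear functions. Their maximal degree is $b$.

b) We may assume that the group $G$ is nontrivial. Apply Proposition~\ref{pr:1} to the Frattini quotient $V=G/\Phi(G)$, with $\De=b$ and the colouring by residues mod $b+1$. Let $H_i$ be the centralizer of the elements of colour $i$ chosen so far, and let $C_i$ be its image in $V$. At step $t$ lift $v_t$ to an element $g_t\in H_{\ga(t)}$. Then $H_{\ga(t)}$ is replaced by $H_{\ga(t)}\cap C_G(g_t)$, which has index at most $p^b$ in it. Hence the dimension of $C_{\ga(t)}$ drops by at most $b$. By the Burnside basis theorem, $g_1,\dots,g_n$ is a minimal generating set.
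\end{proof}

The number $b+1$ is needed for the free two-step nilpotent Lie algebra on $b+1$ generators and, for odd $p$, for the corresponding group of exponent $p$.

\subsection{Matrices and operator systems}
An \emph{operator system} is a linear space $\CM$ of complex $n\times n$ matrices which contains the identity and is closed under taking adjoints. Its \emph{chromatic number} in the sense of V.~Paulsen (see \cite{KM}) is the least number of classes into which some orthonormal basis can be divided so that $w^*Mv=0$ for all $M\in\CM$ and all distinct $v,w$ in one class.

\begin{corollary}
{\rm a)} Any $k$ real $n\times n$ matrices can be brought by one orthogonal similarity to a block form in which all $k+1$ diagonal blocks are upper triangular and have sizes differing by at most one.

\noindent
{\rm b)} The chromatic number of an operator system $\CM$ is at most $\max_v\dim\CM v$, and hence at most $\dim\CM$.
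\end{corollary}

\begin{proof}
Both parts follow from Theorem~\ref{th:2}\,b) with the colouring by residues. In a) take for $\CM$ the span of the given matrices and the identity, and group the basis vectors by colour. In b) the condition for $s>t$ follows from the one for $s<t$ by taking adjoints.
\end{proof}

By Proposition~\ref{pr:3}, applied to skew-symmetric matrices, $k$ blocks do not suffice in a). In b) the definition matters. If one also requires each matrix to be scalar on the span of each class, then two-dimensional operator systems already have unbounded chromatic number, see \cite{We}.

\section{Final remarks}

\noindent
{\bf 1.} Theorem~\ref{th:1} is an analog of the Hajnal--Szemer\'edi theorem but does not contain it. A graph gives a space of forms spanned by $x_i\wedge x_j$ over its edges, and for a connected graph on $n$ vertices this space has maximal degree $n-1$.

\medskip
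\noindent
{\bf 2.} R.~Brooks \cite{Br} described the graphs which really need $\De+1$ colours. We have no such description here, and the examples of \S5 suggest that it depends on the field.

\begin{problem}
Describe the spaces with $\chi(\CA)=\De(\CA)+1$ over finite and over algebraically closed fields.
\end{problem}

\noindent
{\bf 3.} In terms of the number $k$ of forms, we have found the optimal bound for orthogonal decompositions, but not in general for arbitrary ones. By \cite{BGH}, for $k\ge2$ generic complex forms the largest isotropic subspace has dimension $\lfloor(2n+k)/(k+2)\rfloor$. So over $\bC$ the optimal bound lies between $(k+2)/2$ and $k+1$.

\begin{problem}
Is $\chi(\CA)\le(\frac12+o(1))\dim\CA$ over $\bC$?
\end{problem}

\noindent
{\bf 4.} The proof of Theorem~\ref{th:2}, unlike that of Theorem~\ref{th:1}, gives no efficient way of finding the basis. It would be interesting to know whether there is one.

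\end{document}
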